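\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title{A short proof of the lifespan estimates for semilinear wave equations
with scale-invariant damping on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato, Takamura and Wakasa found the sharp lifespan of small solutions of
$v_{tt}-v_{xx}+2(1+t)^{-1}v_t=|v|^p$, $1<p\le3$, when the sum of the initial position
and speed has zero integral. We give a short, self-contained proof which treats all
these powers at once, including the critical one. The lower bound uses only the
$L^1$--$L^\infty$ estimate for Duhamel's term. The upper bound needs, in addition, one
test function of time and one application of H\"older's inequality. The proof also
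removes the sign conditions on the data from the upper bound.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{IVP1}
\left\{
\begin{array}{ll}
\d v_{tt}-v_{xx}+\frac{2}{1+t}v_t=|v|^p &\mbox{in}\quad \R\times[0,T),\\
v(x,0)=\e f(x),\quad v_t(x,0)=\e g(x), & x\in\R,
\end{array}
\right.
\end{equation}
with $p>1$, compactly supported data and a small parameter $\e>0$.
In terms of the Liouville transform $u=(1+t)v$, it reads
\begin{equation}\label{IVP2}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=(1+t)^{1-p}|u|^p &\mbox{in}\quad \R\times[0,T),\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e\{f(x)+g(x)\}, & x\in\R.
\end{array}
\right.
\end{equation}
The lifespan $T(\e)$ is the supremum of those $T$ for which a classical solution exists.

The critical power is the Fujita exponent $3$. Global existence for $p>3$ is due to
D'Abbicco \cite{DA}, and blow-up for $1<p\le3$ to Wakasugi \cite{Wakasugi}.
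Wakasa \cite{Wakasa} obtained lifespans of the form $C\e^{-(p-1)/(3-p)}$ for $p<3$ and
$\exp(C\e^{-2})$ for $p=3$. Kato, Takamura and Wakasa \cite{KTW} then discovered that
the solution lives longer if
\begin{equation}\label{zero}
\int_\R\{f(x)+g(x)\}dx=0.
\end{equation}
To state their result, put $\gamma(p,3):=2+4p-2p^2$, define $b=b(\e)>0$ by
$\e^2b\log(1+b)=1$, and set
\begin{equation}\label{A}
A(\e,\lambda):=\left\{
\begin{array}{ll}
\lambda\e^{-2p(p-1)/\gamma(p,3)} &\mbox{for}\quad 1<p<2,\\
\lambda b(\e) &\mbox{for}\quad p=2,\\
\lambda\e^{-p(p-1)/(3-p)} &\mbox{for}\quad 2<p<3,\\
\exp(\lambda\e^{-p(p-1)}) &\mbox{for}\quad p=3.
\end{array}
\right.
\end{equation}
They proved that, for small $\e$ and with constants $c,C>0$ independent of $\e$,
\begin{equation}\label{main}
A(\e,c)\le T(\e)\le A(\e,C).
\end{equation}
Their lower bound assumes (\ref{zero}), and their upper bound assumes
\begin{equation}\label{sign}
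f\ge0,\qquad f\not\equiv0,\qquad f+g\equiv0.
\end{equation}

The existence proof in \cite{KTW} uses a weighted $L^\infty$ norm whose weight changes
with $p$, and three a priori estimates in characteristic coordinates, each with three
cases. The blow-up proof applies the improved Kato lemma of Takamura \cite{Takamura}
separately for $1<p<2$, $p=2$ and $2<p<3$. For $p=3$ it runs an iteration with the
slicing method of Agemi, Kurokawa and Takamura \cite{AKT}. Later,
Lai, Schiavone and Takamura \cite{LST} obtained sub-critical upper bounds for general
scale-invariant damping and mass from a Kato-type lemma proved by iteration.
Kitamura, Takamura and Wakasa \cite{KiTW} extended (\ref{main}) to characteristic
weights by point-wise estimates, keeping the analogue of (\ref{sign}).

Our purpose is to prove (\ref{main}) by one short argument, for all non-zero data
satisfying (\ref{zero}). Set
\begin{equation}\label{IJD}
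\begin{gathered}
I(T):=\int_0^T(1+t)^{1-p}dt,\qquad J(T):=\int_0^T(1+t)^{2-p}dt,\\
D(T):=I(T)^{p-1}J(T).
\end{gathered}
\end{equation}
For the measure $(1+t)^{1-p}dxdt$, the two strips which carry the free wave have size
comparable to $I(T)$, and the light cone has size comparable to $J(T)$. Working in
$L^p$ of this measure, we show that a solution exists up to time $T$ when
$\e^{p(p-1)}D(T)$ is small, and does not when it is large. The four cases of (\ref{A})
arise only in evaluating the integrals (\ref{IJD}). No weighted point-wise estimate,
Kato-type lemma or slicing is needed.

The tools themselves are known. The $L^1$--$L^\infty$ estimate and the splitting of
the free wave into two travelling waves are classical; see Chen \cite{Chen} for a
recent application to lifespans. Iteration in weighted space-time Lebesgue norms is
familiar from Georgiev, Lindblad and Sogge \cite{GLS}. The test function method is that
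of Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Zhang}. Closest to our blow-up proof
is Ikeda, Sobajima and Wakasa \cite{ISWa}, where an upper bound for a space-time
integral of $|u|^p$ is compared with a lower bound of order $\e^p$. There, following
Ikeda and Sobajima \cite{IS}, critical cases are handled by a differential inequality
in the scale of the cut-off. We avoid this step by cutting off in the variable $J(t)$.
For $p=3$ this is the logarithmic cut-off known from capacity estimates, and a
time-rescaled cut-off for damped waves appears in Ikeda, Sobajima and Wakasugi
\cite{ISWu}. For the undamped equation, sharp lifespans without sign conditions go back
to Zhou \cite{Zhou}.

Section 2 contains the theorems and three elementary lemmas. The lower bound is proved
in Section 3, and the upper bound in Section 4.

\section{Theorems and preliminaries}

Throughout the paper we assume that
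\begin{equation}\label{data}
1<p\le3,\quad (f,g)\in C_0^2(\R)\times C_0^1(\R),\quad
{\rm supp}\,(f,g)\subset[-k,k],\quad k>1.
\end{equation}

\begin{thm}\label{thm:lower}
Suppose (\ref{zero}) and (\ref{data}). There are $c,\e_0>0$, depending only on
$f,g,p,k$, such that (\ref{IVP2}) has a solution $u\in C^2(\R\times[0,T))$ if
$0<\e\le\e_0$ and $T\le A(\e,c)$.
\end{thm}

\begin{thm}\label{thm:upper}
Suppose (\ref{zero}), (\ref{data}) and $(f,g)\not\equiv(0,0)$. There are $C,\e_1>0$,
depending only on $f,g,p,k$, such that (\ref{IVP2}) has no solution
$u\in C^2(\R\times[0,T))$ if $0<\e\le\e_1$ and $T\ge A(\e,C)$.
\end{thm}

The first statement is Theorem 2.1 of \cite{KTW}. The second contains Theorem 2.2 of
\cite{KTW}, because (\ref{sign}) implies (\ref{zero}).

We begin with the usual integral equation. By d'Alembert's formula, a classical
solution of (\ref{IVP2}) satisfies
\begin{equation}\label{IE}
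u=\e u^0+L(|u|^p),
\end{equation}
where
\begin{gather*}
u^0(x,t):=\Phi_+(x+t)+\Phi_-(x-t),\qquad
\Phi_\pm(y):=\frac12f(y)\pm\frac12\int_{-\infty}^y(f+g)(z)dz,\\
L(V)(x,t):=\frac12\int_0^t\int_{x-t+s}^{x+t-s}(1+s)^{1-p}V(y,s)\,dyds.
\end{gather*}
Owing to (\ref{zero}), the $C^2$ functions $\Phi_\pm$ are supported in $[-k,k]$.
Conversely, a continuous solution of (\ref{IE}) is a classical solution of
(\ref{IVP2}). Indeed, $z\mapsto|z|^p$ is $C^1$, and the identities
\[
(\partial_t\pm\partial_x)L(V)(x,t)=\int_0^t(1+s)^{1-p}V(x\pm(t-s),s)\,ds
\]
show that $L$ maps $C^0$ into $C^1$ and $C^1$ into $C^2$.

Let $K_T:=\{(x,t):0\le t\le T,\ |x|\le t+k\}$, and let $X_T$ be the space of continuous
functions on $\R\times[0,T]$ which vanish outside $K_T$. If $|x|>t+k$, the triangle of
integration in $L(V)(x,t)$ does not meet $K_T$. Hence $L$ maps $X_T$ into itself.
Moreover, every continuous solution of (\ref{IE}) on $\R\times[0,T]$ lies in $X_T$.
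To see this, note that on such a triangle $u^0=0$ and $u$ is bounded. The maximum
$h(s)$ of $|u|$ over its section at time $s$ therefore satisfies
$h(s)\le{\rm const}\int_0^sh(\sigma)d\sigma$, and $h\equiv0$ by Gronwall's inequality.

For $V\in X_T$ we use the norm
\[
\|V\|_T:=\left(\int_{K_T}|V|^pd\nu\right)^{1/p},\qquad d\nu:=(1+t)^{1-p}dxdt.
\]
Since $t+k\le k(1+t)$, we have
\begin{equation}\label{cone}
\nu(K_T)\le2kJ(T).
\end{equation}

\begin{lem}\label{lem:L}
Every $V\in X_T$ satisfies
\[
0\le L(|V|^p)\le\frac12\|V\|_T^p
\qquad\mbox{and}\qquad
\|L(|V|^p)\|_T\le\{kJ(T)\}^{1/p}\|V\|_T^p.
\]
\end{lem}

\begin{proof}
The value $2L(|V|^p)(x,t)$ is the integral of $|V|^pd\nu$ over a subset of
$\R\times[0,T]$. This gives the first estimate. The second follows from the first and
(\ref{cone}).
\end{proof}

\begin{lem}\label{lem:free}
Put $m:=\int_\R(|\Phi_+|^p+|\Phi_-|^p)dy$. Then
\[
m\{I(T)-I(k)\}\le\|u^0\|_T^p\le2^{p-1}mI(T)\qquad\mbox{for}\quad T>0,
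\]
and $m>0$ unless $f\equiv g\equiv0$.
\end{lem}

\begin{proof}
The integral $\int_\R|u^0(x,t)|^pdx$ never exceeds $2^{p-1}m$. It equals $m$ for
$t>k$, when the two travelling waves have disjoint supports. Multiply by
$(1+t)^{1-p}$ and integrate. The last claim follows from $f=\Phi_++\Phi_-$ and
$f+g=\Phi_+'-\Phi_-'$.
\end{proof}

The last lemma converts conditions on $D(T)$ into the form (\ref{A}). It is the only
place where we distinguish between values of $p$. Note that $A(\e,\lambda)\to\infty$
as $\e\to0$ for each fixed $\lambda>0$.

\begin{lem}\label{lem:D}
For each $M>0$ there are $\lambda_1,\lambda_2>0$ such that, for all small $\e$,
\[
\e^{p(p-1)}D(A(\e,\lambda_1))\le M<\e^{p(p-1)}D(A(\e,\lambda_2)).
\]
\end{lem}

\begin{proof}
Put $E:=\e^{p(p-1)}D(A(\e,\lambda))$. If $p=2$, then $D(T)=T\log(1+T)$, so that
$E\le\lambda$ for $\lambda\le1$ and $E\ge\lambda$ for $\lambda\ge1$. For the other
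powers, let $\asymp$ denote two-sided bounds with constants depending only on $p$.
For $T\ge2$ and $A(\e,\lambda)\ge2$ we have
\[
\begin{array}{lll}
D(T)\asymp T^{(2-p)(p-1)+3-p}=T^{\gamma(p,3)/2},\quad
 & E\asymp\lambda^{\gamma(p,3)/2}\quad & \mbox{if}\ 1<p<2,\\
D(T)\asymp T^{3-p}, & E\asymp\lambda^{3-p} & \mbox{if}\ 2<p<3,\\
D(T)\asymp\log T, & E\asymp\lambda & \mbox{if}\ p=3.
\end{array}
\]
All the exponents of $\lambda$ are positive, so it suffices to take $\lambda_1$ small
and $\lambda_2$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Put $a:=\e\|u^0\|_T$. Lemma \ref{lem:free} gives
$a^{p(p-1)}J(T)\le(2^{p-1}m)^{p-1}\e^{p(p-1)}D(T)$.
By Lemma \ref{lem:D} and the monotonicity of $D$, we can therefore choose $c,\e_0>0$
so that
\begin{equation}\label{small}
2^p\{kJ(T)\}^{1/p}a^{p-1}\le1
\qquad\mbox{for}\quad 0<\e\le\e_0,\quad T\le A(\e,c).
\end{equation}
Fix such $\e$ and $T$, and define $w_l\in X_T$ by
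\[
w_0:=0,\qquad w_{l+1}:=\e u^0+L(|w_l|^p).
\]
If $\|w_l\|_T\le2a$, then Lemma \ref{lem:L} and (\ref{small}) give
\[
\|w_{l+1}\|_T\le a+\{kJ(T)\}^{1/p}(2a)^p\le2a.
\]
Thus $\|w_l\|_T\le2a$ for all $l$. The first estimate of Lemma \ref{lem:L} now yields
the uniform bound $|w_l|\le B:=\e\sup|u^0|+(2a)^p$.

Convergence requires no further smallness. The function $|z|^p$ has Lipschitz constant
$pB^{p-1}$ on $[-B,B]$, so that $d_l(t):=\sup_x|w_{l+1}(x,t)-w_l(x,t)|$ satisfies
\[
d_0(t)\le B,\qquad d_{l+1}(t)\le pB^{p-1}T\int_0^td_l(s)ds.
\]
By induction, $d_l(t)\le B(pB^{p-1}Tt)^l/l!$. Hence $w_l$ converges uniformly on
$\R\times[0,T]$. The limit is a continuous solution of (\ref{IE}), and so a classical
solution of (\ref{IVP2}). \qed

\section{Proof of Theorem \ref{thm:upper}}

We first show that a bound of the same form as (\ref{small}) is forced on every
solution. In this section $C$ denotes various positive constants independent of $\e$,
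$T$ and $u$.

\begin{lem}\label{lem:key}
Let $u\in C^2(\R\times[0,T])$ solve (\ref{IVP2}), where $J(T)\ge1$, and define
$\tau\in(0,T)$ by $J(\tau)=J(T)/2$. Then
\begin{equation}\label{key}
J(T)^{1/p}\|u\|_\tau^{p-1}\le C.
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1/2]$ and $\eta=0$
on $[1,\infty)$. Let $\psi:=\eta^q$ with $q:=2p/(p-1)>2$. Then $\psi\in C^2$ and
\[
|\psi'|+|\psi''|\le C\eta^{q-2}=C\psi^{1/p}.
\]
Our test function is
\[
\phi(t):=\psi\bigl(J(t)/R\bigr),\qquad R:=J(T).
\]
It equals $1$ on $[0,\tau]$, and $\phi(T)=\phi'(T)=0$. By the chain rule,
\[
\phi''(t)=\frac{(1+t)^{1-p}}{R}
\left\{\frac{(1+t)^{3-p}}{R}\psi''\bigl(J(t)/R\bigr)
+(2-p)\psi'\bigl(J(t)/R\bigr)\right\}.
\]
On $[0,T]$ we have $(1+t)^{3-p}=1+(3-p)J(t)\le3R$, which is also true for $p=3$.
Therefore
\begin{equation}\label{phi}
|\phi''(t)|\le CR^{-1}(1+t)^{1-p}\phi(t)^{1/p}\qquad\mbox{for}\quad0\le t\le T.
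\end{equation}

Let $F(t):=\int_\R u(x,t)dx$. Since $u\in X_T$, the equation gives
$F''=(1+t)^{1-p}\int_\R|u|^pdx$, and (\ref{zero}) gives $F'(0)=0$. Thus
$\phi F'-\phi'F$ vanishes at both $t=0$ and $t=T$. Put $Q:=\|\phi^{1/p}u\|_T<\infty$.
Integrating by parts twice, and then using (\ref{phi}), H\"older's inequality and
(\ref{cone}), we get
\[
Q^p=\int_0^T\phi F''dt=\int_0^T\phi''F\,dt
\le\frac{C}{R}\int_{K_T}\phi^{1/p}|u|\,d\nu
\le\frac{C}{R}\,(2kR)^{1-1/p}\,Q.
\]
Hence $R^{1/p}Q^{p-1}\le C$. As $\|u\|_\tau\le Q$, this proves (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $u\in C^2(\R\times[0,T])$ solve (\ref{IVP2}), and suppose that
\begin{equation}\label{large}
J(T)\ge2J(2k).
\end{equation}
Since $p\le3$, we have $J(t)\ge\log(1+t)$. So (\ref{large}) holds for all large $T$,
and it implies $J(T)\ge1$. The time $\tau$ of Lemma \ref{lem:key} then satisfies
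$\tau\ge2k$.

We read (\ref{IE}) as $\e u^0=u-L(|u|^p)$. Lemma \ref{lem:L} and (\ref{key}) give
\begin{equation}\label{back}
\e\|u^0\|_\tau\le\|u\|_\tau+\{kJ(\tau)\}^{1/p}\|u\|_\tau^p\le C\|u\|_\tau.
\end{equation}
This step takes the place of the sign conditions (\ref{sign}).
Next, $J'=(1+t)I'$ and the choice of $\tau$ imply
\[
I(T)-I(\tau)\le\frac{J(T)-J(\tau)}{1+\tau}=\frac{J(\tau)}{1+\tau}\le I(\tau).
\]
Thus $I(\tau)\ge I(T)/2$, and Lemma \ref{lem:free} with $\tau\ge2k$ yields
\[
\|u^0\|_\tau^p\ge m\left(1-\frac{I(k)}{I(2k)}\right)I(\tau)\ge C^{-1}I(T),
\]
because $m>0$. Combining this with (\ref{back}) and (\ref{key}), we find
\[
\e^pI(T)\le C\|u\|_\tau^p\le CJ(T)^{-1/(p-1)}.
\]
In other words, there is a constant $M=M(f,g,p,k)$ such that
\begin{equation}\label{final}
\e^{p(p-1)}D(T)\le M.
\end{equation}

Take $\lambda_2$ from Lemma \ref{lem:D} for this $M$. For small $\e$, the time
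$T_*:=A(\e,\lambda_2)$ satisfies (\ref{large}) and violates (\ref{final}). Hence no
classical solution exists on $\R\times[0,T_*]$. Since $A(\e,2\lambda_2)>T_*$, the
theorem holds with the constant $2\lambda_2$.
\end{proof}

\end{document}
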